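# Short proofs of Brenier's theorems on minimizing geodesics of incompressible fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Remarks on the minimizing geodesic problem in inviscid incompressible fluid mechanics*, Brenier exhibits a minimizing geodesic of volume-preserving maps whose pressure is not $C^1$. We prove this by completing a square, which also shows that the geodesic is the only minimizer. We then shorten the proof of his companion theorem on rigid bodies. Finally, we prove the uniqueness theorem for the pressure, recalled in his introduction, without convex duality and without Shnirelman's approximation theorem for generalized flows.

## 1. Statements and previous work

The paper [B] states three theorems. It proves Theorem 1 below, which we regard as its main result, and Theorem 2. It recalls Theorem 3 from earlier work. We prove all three, independently of one another.

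Let $VPM(D)$ be the set of Borel maps of a box $D\subset\mathbb R^3$ that preserve Lebesgue measure. We write $\|\cdot\|$ for $L^2$ norms. The action of a path of maps is
$$A(g)=\int_0^1\|\dot g_t\|^2\,dt .$$

A *generalized incompressible flow* from the identity to $g_1\in VPM(D)$ is a measure $\eta$ on $C([0,1];D)$ with two properties [B89]: its marginal at every time is Lebesgue measure, and $\omega(1)=g_1(\omega(0))$ for $\eta$-almost every $\omega$. Its action is $A(\eta)=\iint|\dot\omega|^2\,dt\,d\eta$, where curves outside $H^1$ have infinite action. A finite-action path in $VPM(D)$ with these endpoints defines such a flow, with the same action.

**Theorem 1 (limited regularity).** *Let $D=[-L,L]\times[0,1]^2$ with $L\ge1$. For $0\le t\le1$ write $r=t^{2/3}$, and set*
$$X_t(a)=a-\operatorname{sgn}(a)\big(\sqrt r-\sqrt{|a|}\big)_+^2,\qquad g_t(x)=(X_t(x_1),x_2,x_3),$$
$$p(t,y)=-\frac{(r^2-y_1^2)_+}{9t^2}\qquad(t>0).$$
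*Then:*

1. *Each $g_t$ belongs to $VPM(D)$.*
2. *If $x_1\ne0$, the curve $\xi(t)=g_t(x)$ is the unique minimizer of*
$$E(\omega)=\int_0^1\Big(\tfrac12|\dot\omega|^2-p(t,\omega)\Big)dt$$
*among $H^1$ curves with its endpoints. It is $C^1$, and $\ddot\xi=-\nabla p(t,\xi)$ for $t\ne|x_1|^{3/2}$.*
3. *The path $g$ has finite action and is the unique minimizer of $A$ among generalized incompressible flows from the identity to $g_1$.*

*Thus $g$ is a generalized minimizing geodesic with pressure $p$. For $0<t<1$, the derivative $\partial_1p$ jumps by $-\frac29t^{-4/3}$ across each of the interior planes $y_1=\pm r$.*

This is Brenier's example, since $X_t(a)=r(2\sqrt{a/r}-1)$ for $0<a<r$. In the theorem as printed in [B], the factor $t^{2/3}$ also multiplies $x_2$ and $x_3$. That is a misprint, and we follow the formula in the appendix of [B].

**Theorem 2 (rigid bodies).** *Let $K$ be a symmetric positive definite $3\times3$ matrix. Let $(U,M)$ and $(V,N)$ be distinct solutions on $[0,1]$ of*
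$$K^2\ddot U+MU=0,\qquad U_t\in SO(3),\qquad M_t=M_t^T,\tag{1}$$
*with $U_0=V_0=I$ and $M=N$. Then $U$ and $V$ are rotations at constant, opposite angular velocities about an eigenvector of $K^2$.*

Brenier also assumes $U_1=V_1$, which is not needed.

For the third theorem let $D=[0,1]^3$. As usual, paths of diffeomorphisms are smooth in $(t,x)$, and $SDiff(D)$ is the group of volume-preserving diffeomorphisms isotopic to the identity. The distance $\Delta(f,g)$ is the infimum of $\sqrt A$ over paths from $f$ to $g$ in $SDiff(D)$. Shnirelman's description of the completion of this metric space reads as follows ([S87]; see also [BG] and [AF, §§2 and 3.1]).

> **(S)** $SDiff(D)$ is $L^2$-dense in $VPM(D)$, and $\Delta$ extends to a metric on $VPM(D)$ that is continuous under $L^2$ convergence.

This fact is what gives $\Delta(g_0,g_1)$ a meaning in the next statement.

**Theorem 3 (uniqueness of the pressure).** *Let $D=[0,1]^3$ and $g_0,g_1\in VPM(D)$. Call a family of paths $g^\epsilon$ in $SDiff(D)$ an approximate minimizing geodesic if*
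$$A(g^\epsilon)\to\Delta(g_0,g_1)^2,\qquad \|g_0^\epsilon-g_0\|\to0,\qquad\|g_1^\epsilon-g_1\|\to0 .$$
*There is a unique distributional gradient $\nabla p$ on $(0,1)\times D^\circ$ such that every approximate minimizing geodesic satisfies $\ddot g^\epsilon_t\circ(g^\epsilon_t)^{-1}\to-\nabla p$ in distributions.*

### What is new

The theorems are Brenier's. Our contribution is the proofs, together with the uniqueness assertions in Theorem 1 and the corollary in §3.

**Theorem 1.** The only earlier proof I know is the one in [B]; later work such as [Ba1] quotes the example. That proof checks Newton's equation, computes a second variation containing Dirac masses, bounds it by Hardy's inequality, and invokes a sufficiency criterion from [B99, AF].

Our proof rests on one explicit function, $(t^{2/3}-y_1)_+^2/6t$, and obtains global minimality from its first derivatives. It needs no second variation, no Hardy inequality and no cited result. The method is the classical calibration of Weierstrass and Carathéodory, and Hamilton–Jacobi inequalities also appear in Brenier's duality theory [B99]. The underlying velocity field is due to Duchon and Robert [DR].

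**Theorem 2.** Again I know only the proof in [B]. We keep its splitting into symmetric and skew parts. Taking one trace then replaces its anticommutator equations, change of frame and coordinate calculations.

**Theorem 3.** The known proof has two parts. Convex duality gives a unique pressure for the relaxed problem ([B93, B99], simplified in [AF]; see [Ba2, CP] for recent uses of the method). Shnirelman's approximation theorem for generalized flows ([S94], extended in [AF]) then shows that relaxation does not lower the infimum.

We replace duality by perturbing two approximate minimizers in opposite directions, using Moser's flow [M], so that their density errors cancel exactly. We then only have to mix two smooth flows, which we do directly. Stacking phases in thin layers is an idea from [DR, B08]. Besides (S), we use only textbook analysis.

## 2. Proof of Theorem 1

**Volume.** Let $t>0$. The map $X_t$ is odd and is the identity outside $(-r,r)$. It sends $(0,r)$ bijectively onto $(-r,r)$, with inverse $y\mapsto(r+y)^2/4r$. So the images of Lebesgue measure on $(0,r)$ and on $(-r,0)$ have densities $(r+y)/2r$ and $(r-y)/2r$. These add up to $1$, which proves assertion 1.

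**One trajectory.** By symmetry, assume $a=x_1>0$. For $t>0$ put
$$S(t,y)=\frac{(r-y_1)_+^2}{6t},\qquad\text{so that}\qquad \nabla S=-\frac{(r-y_1)_+}{3t}\,e_1 .$$
This function is $C^1$. Since $\dot r=2r/3t$,
$$\partial_tS+\tfrac12|\nabla S|^2=\frac{(r-y_1)_+\,(r+y_1)}{9t^2}\le-p,\qquad\text{with equality if }y_1\ge-r.\tag{2}$$

While $r\le a$, the curve $\xi$ rests at $x$. Afterwards its first coordinate is $X=2\sqrt a\,t^{1/3}-t^{2/3}\in(-r,r)$, and $3t\dot X=X-r$. Hence, for all $t>0$,
$$\dot\xi=\nabla S(t,\xi)\qquad\text{and}\qquad X\ge-r.\tag{3}$$

Let $\omega$ be any $H^1$ curve with the same endpoints as $\xi$. By (2), at almost every point $(t,\omega(t))$,
$$\tfrac12|\dot\omega|^2-p\ \ge\ \tfrac12|\dot\omega|^2+\partial_tS+\tfrac12|\nabla S|^2=\frac d{dt}S(t,\omega)+\tfrac12|\dot\omega-\nabla S|^2 .$$
The first coordinate of $\omega$ starts at $a>0$, so $S$ and $\nabla S$ vanish along $\omega$ for small $t$. Integrating,
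$$E(\omega)\ge S(1,\xi(1))+\tfrac12\int_0^1|\dot\omega-\nabla S(t,\omega)|^2\,dt.\tag{4}$$

For $\omega=\xi$, (2) and (3) show that equality holds and the integral vanishes. So $\xi$ is a minimizer, and $E(\xi)=S(1,\xi(1))$.

By (4), any minimizer solves $\dot\omega=\nabla S(t,\omega)$. It therefore rests at $x$ for small $t$. It coincides with $\xi$ afterwards, because $\nabla S$ is uniformly Lipschitz in $y$ away from $t=0$.

By (3), $\xi$ is $C^1$. For $r>a$, differentiating $3t\dot X=X-r$ gives $\ddot X=-2X/9t^2=-\partial_1p$. For $r<a$, both $\ddot X$ and $\partial_1p$ vanish. This proves assertion 2.

**The whole flow.** The pressure is integrable, since $|p|\le t^{-2/3}/9$. For any competitor $\eta$, incompressibility gives
$$\tfrac12A(\eta)=\int E(\omega)\,d\eta(\omega)+\int_0^1\!\!\int_Dp\,dy\,dt .$$
The last term does not depend on $\eta$. By assertion 2, the first term on the right is at least $\int_DE(g_\cdot(x))\,dx$, which is finite because $S(1,\cdot)$ is bounded on $D$. Equality holds exactly when $\eta$-almost every curve is $t\mapsto g_t(\omega(0))$. This proves assertion 3. ∎

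## 3. Proof of Theorem 2

Write $[b]$ for the skew matrix $y\mapsto b\times y$, so that $[b]^2=bb^T-|b|^2I$. Define the angular velocities by $\dot U=[b]U$ and $\dot V=[c]V$. Since $M=N$, equation (1) gives
$$[\dot b]+bb^T-|b|^2I=-K^{-2}M=[\dot c]+cc^T-|c|^2I.$$

Taking traces gives $|b|=|c|$. The symmetric parts then give $bb^T=cc^T$, so $c=\pm b$ at each time. The skew parts show that $b-c$ is constant, and it is nonzero because $U\ne V$. Hence $c=-b$ and $b$ is a nonzero constant. Thus $U_t=e^{t[b]}$ and $V_t=e^{-t[b]}$.

Finally, $M=-K^2[b]^2$ is symmetric, so $K^2$ commutes with $[b]^2$ and preserves its kernel $\mathbb Rb$. ∎

The failure of pressure uniqueness on $SO(3)$, discussed in [B], can now be made precise.

**Corollary.** *Give $SO(3)$ the metric $\operatorname{Tr}(\dot U^TK^2\dot U)$, whose geodesic equation is (1). If $e\neq0$ is not an eigenvector of $K^2$, then some rotation about $e$ is joined to $I$ by two minimizing geodesics with different multipliers $M$.*

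*Proof.* The rotations $R_\theta$ about $e$, for $0\le\theta\le2\pi$, form a non-contractible loop. Suppose each were joined to $I$ by only one minimizing geodesic. By compactness, these geodesics would depend continuously on $\theta$, and they would contract the loop. So some $R_\theta\ne I$ has two. If their multipliers agreed, Theorem 2 would make $e$ an eigenvector of $K^2$. ∎

## 4. Proof of Theorem 3

Throughout, $D=[0,1]^3$. The *density* of a path $\gamma$ of diffeomorphisms of $D$ is the density of $(\gamma_t)_\#dx$. We first deduce the theorem from the following lemma, which is proved in §§4.2–4.3.

**Mixing Lemma.** *Let $\gamma^\pm$ be paths of diffeomorphisms of $D$ that preserve volume at $t=0,1$ and whose densities satisfy $\rho^++\rho^-=2$. For every $\delta>0$ there are $f_0,f_1\in VPM(D)$ such that*
$$\Delta(f_0,f_1)^2\le\tfrac12\big(A(\gamma^+)+A(\gamma^-)\big),\qquad \|f_i-\gamma_i^+\|\le\|\gamma_i^+-\gamma_i^-\|+\delta\quad(i=0,1).$$

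### 4.1 Opposite perturbations

Fix $w\in C_c^\infty((0,1)\times D^\circ;\mathbb R^3)$. For a path $g$ in $SDiff(D)$, the acceleration field tested against $w$ is
$$\ell(g)=\int_0^1\!\!\int_D\ddot g_t\cdot w(t,g_t)\,dx\,dt .$$

For small $|s|$ put $\rho^s=1-s\operatorname{div}w>0$. For each $t$, solve
$$\partial_s\phi^s_t=(w/\rho^s)(t,\phi_t^s),\qquad\phi_t^0=\mathrm{id}.$$
The continuity equation $\partial_s\rho^s+\operatorname{div}(\rho^s\cdot w/\rho^s)=0$ holds, so the path $\phi^s\circ g$ has density exactly $\rho^s$. It has the same endpoints as $g$.

Moreover, $\phi^s=\mathrm{id}+sw+O(s^2)$ in $C^1([0,1]\times D)$. Expanding the action and integrating by parts in $t$ gives
$$A(\phi^s\circ g)\le A(g)-2s\,\ell(g)+C_ws^2(1+A(g)).\tag{5}$$

Let $g^k$ and $\tilde g^k$ be two approximate minimizing sequences. Since $\rho^s+\rho^{-s}=2$, the Mixing Lemma applies to $\phi^s\circ g^k$ and $\phi^{-s}\circ\tilde g^k$, with $\delta=1/k$. The resulting maps $f_i^k$ converge to $g_i$ in $L^2$. For fixed $s$, (S) and (5) give
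$$\Delta(g_0,g_1)^2\le\Delta(g_0,g_1)^2-s\big(\ell(g^k)-\ell(\tilde g^k)\big)+Cs^2+o(1)\qquad(k\to\infty),$$
with $C$ independent of $s$ and $k$. Using both signs of $s$ and then letting $s\to0$, we obtain
$$\ell(g^k)-\ell(\tilde g^k)\to0 .$$

Applied to pairs of subsequences of one sequence, this shows that $\ell(g^k)$ is Cauchy. Applied to two sequences, it shows that the limit does not depend on the sequence. Approximate minimizing sequences exist by (S). So all their acceleration fields converge to one distribution $T$.

If $\operatorname{div}w=0$, then $\phi^s\circ g^k$ is itself a path in $SDiff(D)$. Now (5) gives $2s\langle T,w\rangle\le Cs^2$ for both signs of $s$, so $\langle T,w\rangle=0$. Thus $\operatorname{curl}T=0$, and $T=-\nabla p$ by the Poincaré lemma for distributions on a box. This proves Theorem 3, given the Mixing Lemma.

### 4.2 Thin layers

We add a variable $z\in\mathbb T=\mathbb R/\mathbb Z$, which records position across a thin layer. Let $\Omega=D\times\mathbb T$, with projection $\pi:\Omega\to D$. A *lift* is a measure-preserving Borel map $J:D\to\Omega$. Juxtaposition of maps denotes composition.

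Let $V$ be a smooth divergence-free field on $\Omega$, tangent to the boundary, with flow $e^{\tau V}$. Its *cost* $c(V)\in[0,\infty]$ is the least constant such that
$$\Delta(\pi J,\pi e^{\tau V}J)\le c(V)\,\tau\qquad\text{for all lifts $J$ and all $\tau>0$.}$$
Such fields obey two rules.

**(P1)** If $\Delta(\pi J,\pi e^{\tau V}e^{\tau W}J)\le\lambda\tau+o(\tau)$ as $\tau\to0$, uniformly in $J$, then $c(V+W)\le\lambda$. In particular, $c(V+W)\le c(V)+c(W)$.

**(P2)** Let $V_t$ depend smoothly on $t$, with flow $\Phi_t$. If $c(V_t)\le m(t)$ with $m$ continuous, then $\Delta(\pi J,\pi\Phi_1J)\le\int_0^1m\,dt$.

To prove them, use the uniformly convergent product formulas
$$e^{\tau(V+W)}=\lim_k\,(e^{\tau V/k}e^{\tau W/k})^k,\qquad \Phi_1=\lim_k\,e^{V_{(k-1)/k}/k}\cdots e^{V_0/k}.$$
Each partial product, composed with $J$, is again a lift. Apply the triangle inequality along the product, and pass to the limit by (S).

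Let $u$ be a smooth divergence-free field on $D$, tangent to the boundary, and let $F\in C_c^\infty(D^\circ\times\mathbb T;\mathbb R^3)$. Then
$$V[u,F]=(u+\partial_zF,\ -\operatorname{div}_xF)$$
is divergence-free on $\Omega$ and tangent to the boundary.

**Layer Lemma.** *If $F(x,z)=\psi(x,z)b(x)$, with $\psi\in C_c^\infty(D^\circ\times\mathbb T)$ and $b$ a smooth vector field on $D$, then*
$$c(V[u,F])\le\|u+\partial_zF\|_{L^2(\Omega)}.\tag{6}$$

*Proof.* Call a field $F$, not necessarily of the form $\psi b$, *flat* if:

- its support is a compact subset of $\bigcup_Q Q\times\mathbb T$, for finitely many disjoint open cubes $Q\subset D$;
- on each $Q\times\mathbb T$ it is orthogonal to a constant unit vector $n=n_Q$.

*Step 1: (6) holds for flat $F$.* For $h>0$, set on each cube
$$\theta(x)=\frac{n\cdot x}h\bmod1,\qquad G(x)=hF(x,\theta(x)),\qquad v^h=\partial_nG-(\operatorname{div}G)\,n,$$
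and put $v^h=0$ elsewhere. This field is smooth and divergence-free. Since $F\cdot n=0$,
$$v^h=\partial_zF(x,\theta)+O(h),\qquad v^h\cdot\nabla\theta=-(\operatorname{div}_xF)(x,\theta).$$
So along trajectories of $v^h$, the pair $(x,\theta(x))$ solves the differential equation of $V[0,F]$ up to an error $O(h)$.

Cut the lines parallel to $n_Q$ into segments of length $h$ on which $\theta$ runs through $[0,1)$. If $x\in Q$ and its segment lies in $Q$, let $P_h(x,z)$ be the point of that segment where $\theta=z$. Otherwise put $P_h(x,z)=x$; for small $h$, both $F$ and $v^h$ vanish near such $x$.

By Fubini's theorem, $P_h:\Omega\to D$ preserves measure. By construction and Gronwall's lemma, for fixed $\tau$ and $h\to0$,
$$P_h\to\pi,\qquad v^h\circ P_h\to\partial_zF,\qquad e^{\tau v^h}P_h\to\pi e^{\tau V[0,F]}\qquad\text{uniformly.}\tag{7}$$

The flow of $u$ preserves the field $u$. Hence the velocity of $s\mapsto e^{su}e^{sv^h}x$ is the differential of $e^{su}$ applied to $u+v^h$, at the point $e^{sv^h}x$. Therefore
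$$\Delta(f,e^{\tau u}e^{\tau v^h}f)\le\tau\,e^{\tau\operatorname{Lip}u}\,\|u+v^h\|$$
for $f\in SDiff(D)$, and by (S) for all $f\in VPM(D)$.

Take $f=P_hJ$ and let $h\to0$. By (7) and the identity $\|u+v^h\|=\|(u+v^h)\circ P_h\|$,
$$\Delta\big(\pi J,\pi e^{\tau V[u,0]}e^{\tau V[0,F]}J\big)\le\tau\,e^{\tau\operatorname{Lip}u}\,\|u+\partial_zF\|.$$
Now (P1) gives (6).

*Step 2: approximation.* Every $R\in C_c^\infty(D^\circ\times\mathbb T;\mathbb R^3)$ is the sum of the three flat fields $R_je_j$. By Step 1 and (P1),
$$c(V[0,R])\le3\|\partial_zR\|.$$

Approximate $b$ in $L^2$ by fields $b'=\sum_Q\chi_Qb_Q$, with disjoint open cubes $Q$, cutoffs $\chi_Q\in C_c^\infty(Q)$ and constant vectors $b_Q$. Then $\psi b'$ is flat, so (P1) gives
$$c(V[u,\psi b])\le\|u+b'\partial_z\psi\|+3\|(b-b')\partial_z\psi\|.$$
Letting $b'\to b$ proves (6). ∎

### 4.3 Proof of the Mixing Lemma

**Stacking.** Let $v^\pm=\dot\gamma^\pm\circ(\gamma^\pm)^{-1}$ and $\mu^\pm=\rho^\pm/2$, so that $\mu^++\mu^-=1$. Put
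$$u=\mu^+v^++\mu^-v^-,\qquad b=v^+-v^- .$$
These fields are tangent to the boundary. Adding the two continuity equations gives $\operatorname{div}u=0$.

Above each $(t,x)$, represent $\mathbb T$ as $[-\mu^-,\mu^+]$ with its endpoints identified. Define the continuous function
$$\psi=\mu^-z\quad(0\le z\le\mu^+),\qquad\psi=-\mu^+z\quad(-\mu^-\le z\le0).$$
In the open layer $0<\pm z<\mu^\pm$ we have $\psi b=z(v^\pm-u)$, and hence
$$V[u,\psi b]=(v^\pm,\,-z\operatorname{div}v^\pm).$$
By the continuity equation, the trajectories of this field are
$$\Gamma_t(x,z)=\big(\gamma_t^\pm(x),\ z\,\rho^\pm(t,\gamma_t^\pm(x))\big),\qquad0<\pm z<\tfrac12 .$$
They stay in their open layers. For $i=0,1$, the map $\Gamma_i(x,z)=(\gamma_i^\pm(x),z)$ preserves measure on $\Omega$.

**Smoothing.** Convolve $\psi$ in $z$ with an even mollifier supported in $[-\kappa,\kappa]$. Multiply by a cutoff in $C_c^\infty(D^\circ;[0,1])$ that equals $1$ at distance at least $\kappa$ from $\partial D$. Call the result $\psi^\kappa$.

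This function is smooth in $(t,x,z)$, because the convolution is a sum of two integrals with smooth integrands and smooth limits. It satisfies $|\partial_z\psi^\kappa|\le1$. Since $\psi$ is affine in $z$ on each layer, $\psi^\kappa=\psi$ near any compact subset of the open layers over $[0,1]\times D^\circ$, once $\kappa$ is small.

Let $\Phi^\kappa_t$ be the flow of $V[u,\psi^\kappa b]$. For almost every $(x,z)$, the trajectory $\Gamma_t(x,z)$ lies in such a compact subset. So $\Phi_1^\kappa\Gamma_0(x,z)=\Gamma_1(x,z)$ for all sufficiently small $\kappa$.

Given a lift $J$, put $f_i=\pi\Gamma_iJ\in VPM(D)$. Apply the Layer Lemma and (P2) to $V[u,\psi^\kappa b]$ and the lift $\Gamma_0J$. Letting $\kappa\to0$, dominated convergence and (S) give
$$\Delta(f_0,f_1)\le\int_0^1\Big(\int_D\big(\mu^+|v^+|^2+\mu^-|v^-|^2\big)dx\Big)^{1/2}dt\le\Big(\frac{A(\gamma^+)+A(\gamma^-)}2\Big)^{1/2}.$$

**Endpoints.** Choose $J$ to keep $x_2$, $x_3$ and the first $N$ binary digits of $x_1$, and to assign the remaining digits alternately to $x_1$ and $z$. This is a lift, and $|\pi J-\mathrm{id}|\le2^{-N}$. Therefore
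$$\|f_i-\gamma_i^+\|\le\|\pi\Gamma_i-\gamma_i^+\pi\|+\|\gamma_i^+\pi J-\gamma_i^+\|\le\|\gamma_i^+-\gamma_i^-\|+2^{-N}\operatorname{Lip}\gamma_i^+ .$$
Taking $N$ large proves the Mixing Lemma, and with it Theorem 3. ∎

## References

- **[AF]** L. Ambrosio, A. Figalli, *Geodesics in the space of measure-preserving maps and plans*, Arch. Ration. Mech. Anal. 194 (2009), 421–462.
- **[Ba1]** A. Baradat, *Continuous dependence of the pressure field with respect to endpoints for ideal incompressible fluids*, arXiv:1802.05963.
- **[Ba2]** A. Baradat, *On the existence of a scalar pressure field in the Brödinger problem*, arXiv:1803.06299.
- **[B]** Y. Brenier, *Remarks on the minimizing geodesic problem in inviscid incompressible fluid mechanics*, Calc. Var. Partial Differential Equations 47 (2013), 55–64; arXiv:1011.1104.
- **[B89]** Y. Brenier, *The least action principle and the related concept of generalized flows for incompressible perfect fluids*, J. Amer. Math. Soc. 2 (1989), 225–255.
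- **[B93]** Y. Brenier, *The dual least action problem for an ideal, incompressible fluid*, Arch. Ration. Mech. Anal. 122 (1993), 323–351.
- **[B99]** Y. Brenier, *Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations*, Comm. Pure Appl. Math. 52 (1999), 411–452.
- **[B08]** Y. Brenier, *Generalized solutions and hydrostatic approximation of the Euler equations*, Physica D 237 (2008), 1982–1988.
- **[BG]** Y. Brenier, W. Gangbo, *$L^p$ approximation of maps by diffeomorphisms*, Calc. Var. Partial Differential Equations 16 (2003), 147–164.
- **[CP]** L.-P. Chaintron, M. Picco, *A Dacorogna–Moser construction of transport maps on $\mathbb R^d$ with application to geodesics on the space of couplings*, arXiv:2607.23241.
- **[DR]** J. Duchon, R. Robert, *Relaxation of Euler equations and hydrodynamic instabilities*, Quart. Appl. Math. 50 (1992), 235–255.
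- **[M]** J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.
- **[S87]** A. Shnirelman, *On the geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid*, Math. USSR-Sb. 56 (1987), 79–105.
- **[S94]** A. Shnirelman, *Generalized fluid flows, their approximation and applications*, Geom. Funct. Anal. 4 (1994), 586–620.
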